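\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb}

\newcommand{\pv}{\mathbf{p}}
\newcommand{\qv}{\mathbf{q}}
\newcommand{\uv}{\mathbf{u}}
\newcommand{\rv}{\mathbf{r}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\env}{\underline{\operatorname{env}}\,}
\newtheorem{theorem}{Theorem}

\title{A Direct Proof of the Capacity Theorem for a Class of Discrete Degraded Interference Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Liu and Ulukus that determines the capacity region of a class of discrete degraded interference channels and shows that encoder cooperation does not enlarge it. The converse bounds the rates of any code directly by an average of achievable rate pairs. No broadcast channel theorem is used, and there are no separate inner and outer optimization problems to compare. The proof also shows that the last of the five conditions defining the class is needed only for the statement on cooperation.
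\end{abstract}

\section{Introduction}
Two links that use a common medium limit each other's rates. The interference channel (IC), which goes back to Shannon \cite{Shannon}, is the basic model of this trade-off. Its capacity region is known only for special classes, among them strong ICs \cite{CostaElGamal}, certain deterministic ICs \cite{ElGamalCosta}, and the additive degraded ICs of Benzel \cite{Benzel}. Liu and Ulukus \cite{LU} extended Benzel's result to all discrete degraded ICs (DDICs) that satisfy five conditions.

Their proof, like Benzel's, passes through the degraded broadcast channel. It takes an outer bound from the capacity theorem for that channel \cite{Gallager} and an inner bound from Sato \cite{Sato}. Each bound is recast as an optimization under an entropy constraint, using the concavity of one optimum and facts about the convex envelope of the other. The two optima are then compared. Two later works are closely related. Xie, Courtade and Wesel \cite{XCW} treat input-symmetric degraded broadcast channels by extending the conditional entropy bound of Witsenhausen and Wyner \cite{WW}. Liu and Goldsmith \cite{LG} find the capacity region of a class of Z-interference channels, which covers Benzel's channels, by matching the Han--Kobayashi region with a converse based on the K\"orner--Marton identity.

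In this paper, we argue directly from the code. Once message 2 is given, the input of transmitter 2 is a constant. The conditional distribution of the next output at receiver 1 is therefore, up to a symmetry, one that transmitter 1 can produce on its own. Each such distribution defines an achievable rate pair, and Fano's inequality bounds the rates of the code by the average of these pairs. The fifth condition of \cite{LU} makes the same lines valid for cooperating encoders. Beyond basic properties of entropy, the argument uses only Fano's inequality and the single-user random coding theorem.

The ingredients are classical. Conditioning on the past outputs of the better receiver is the device of Wyner and Ziv \cite{WZ}, Witsenhausen \cite{Wits} and Gallager \cite{Gallager}. Input symmetry comes from \cite{WW}. The coding scheme and the use of the fifth condition to rewrite an output distribution are those of \cite{LU}. Our contribution is the shorter route. It yields the capacity region without the fifth condition, a fact that can also be derived from \cite{LG} by revealing the second input to receiver 1.

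\section{System Model}
All alphabets are finite and logarithms are to base 2. A DDIC is a memoryless channel with inputs $X_1,X_2$ and outputs $Y_1,Y_2$, in which $Y_2$ is a stochastically degraded version of $Y_1$. The error probability of a receiver depends only on its own marginal channel, so we may take
\begin{align}
p(y_1,y_2|x_1,x_2)=p(y_1|x_1,x_2)\,p'(y_2|y_1).
\end{align}
The messages $W_1,W_2$ are independent and uniform, and receiver $j$ must recover $W_j$ with vanishing average error probability. Let $\mathcal{C}$ be the capacity region when $X_j^n$ is a function of $W_j$. Let $\mathcal{C}_{\mathrm{coop}}\supseteq\mathcal{C}$ be the capacity region when both inputs may depend on both messages, that is, the capacity region of the associated broadcast channel. Rates are nonnegative throughout.

Distributions are column vectors. We write $\pv$ for a distribution on $\mathcal{X}_1$, $\qv$ for one on $\mathcal{Y}_1$, and $\uv$ for the uniform distribution on $\mathcal{Y}_1$. Let $\pv_{x_1,x_2}$ be the vector $p(\cdot|x_1,x_2)$ on $\mathcal{Y}_1$, let $T_{x_2}$ be the matrix with columns $\pv_{x_1,x_2}$, $x_1\in\mathcal{X}_1$, and let $T'$ be the matrix of $p'$. Let $\mathcal{G}$ be the group of permutation matrices $G$ such that $T'G=\Pi T'$ for some permutation matrix $\Pi$. Fix a letter of $\mathcal{X}_2$, call it $0$, and put
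\begin{align}
\mathcal{Q}=\{GT_0\pv:\ G\in\mathcal{G},\ \pv \text{ a distribution on }\mathcal{X}_1\}.
\end{align}
The conditions of \cite{LU} are as follows.
\begin{enumerate}
\item $\mathcal{G}$ acts transitively on $\mathcal{Y}_1$.
\item Each $T_{x_2}$ equals $GT_0$ for some $G\in\mathcal{G}$.
\item All the vectors $\pv_{x_1,x_2}$ have the same entropy $\eta$.
\item $|\mathcal{X}_2|^{-1}\sum_{x_2}\pv_{x_1,x_2}=\uv$ for every $x_1$.
\item Every convex combination of the $\pv_{x_1,x_2}$ lies in $\mathcal{Q}$.
\end{enumerate}
By condition 2, the choice of the letter $0$ is immaterial.

Let $\tau=\max_{\qv}H(T'\qv)$, and associate with each $\qv$ the pair
\begin{align}
\rv(\qv)=\big(H(\qv)-\eta,\ \tau-H(T'\qv)\big).
\end{align}
An element of $\mathcal{G}$ only permutes the entries of $\qv$ and of $T'\qv$, so
\begin{align}
\rv(G\qv)=\rv(\qv),\qquad G\in\mathcal{G}. \label{inv}
\end{align}
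Let $\mathcal{R}$ be the set of rate pairs that lie coordinatewise below some point of the convex hull $\co\rv(\mathcal{Q})$. This hull is compact, so $\mathcal{R}$ is closed. We prove the following.

\begin{theorem}\label{main}
Under conditions 1--4, $\mathcal{C}=\mathcal{R}$. Under conditions 1--5, $\mathcal{C}=\mathcal{C}_{\mathrm{coop}}=\mathcal{R}$.
\end{theorem}

The proof occupies Sections \ref{conv} and \ref{ach}. Section \ref{cap} rewrites $\mathcal{R}$ in the forms used in \cite{LU}.

\section{The Outer Bound (Converse)}\label{conv}
Consider codes of length $n$ and rates $(R_1,R_2)$ whose error probabilities tend to zero. Let the random vector $\qv_i$ be the conditional distribution of $Y_{1i}$ given $(W_2,Y_1^{i-1})$. Since the channel is memoryless,
\begin{align}
\qv_i=\sum_{x_1,x_2}P(X_{1i}=x_1,X_{2i}=x_2|W_2,Y_1^{i-1})\,\pv_{x_1,x_2}. \label{qi}
\end{align}
If the encoders are separate, $W_2$ determines $X_{2i}$. Then $\qv_i$ has the form $T_{x_2}\pv$, and $\qv_i\in\mathcal{Q}$ by condition 2. If the encoders cooperate, $\qv_i\in\mathcal{Q}$ by condition 5.

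In either case, Fano's inequality gives
\begin{align}
nR_1-o(n)&\le H(Y_1^n|W_2)-H(Y_1^n|W_1,W_2) \nonumber\\
&=\sum_{i=1}^n\E\big[H(\qv_i)-\eta\big], \label{r1}\\
nR_2-o(n)&\le H(Y_2^n)-H(Y_2^n|W_2) \nonumber\\
&\le n\tau-\sum_{i=1}^n H(Y_{2i}|W_2,Y_1^{i-1},Y_2^{i-1}) \label{r2a}\\
&=\sum_{i=1}^n\E\big[\tau-H(T'\qv_i)\big], \label{r2}
\end{align}
where (\ref{r1}) is the chain rule with condition 3, and (\ref{r2a}) uses $H(Y_{2i})\le\tau$, the chain rule, and the fact that conditioning does not increase entropy. For (\ref{r2}), note that $Y_2^{i-1}$ is produced from $Y_1^{i-1}$ by independent noise. Given $(W_2,Y_1^{i-1})$, it is therefore independent of $Y_{2i}$, whose conditional distribution is $T'\qv_i$.

Together, (\ref{r1}) and (\ref{r2}) read
\begin{align}
(R_1,R_2)\le\frac1n\sum_{i=1}^n\E\,\rv(\qv_i)+o(1).
\end{align}
The average lies in the compact set $\co\rv(\mathcal{Q})$, so $(R_1,R_2)\in\mathcal{R}$. Thus $\mathcal{C}\subseteq\mathcal{R}$, and under condition 5 also $\mathcal{C}_{\mathrm{coop}}\subseteq\mathcal{R}$.

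\section{An Achievable Region}\label{ach}
By (\ref{inv}) and time sharing, $\mathcal{R}\subseteq\mathcal{C}$ will follow once we show that $\rv(T_0\pv)\in\mathcal{C}$ for every $\pv$.

First, $H(T'\uv)=\tau$. Indeed, for any $\qv$, the average of $G\qv$ over $\mathcal{G}$ is $\uv$ by condition 1, so (\ref{inv}) and the concavity of entropy give $H(T'\uv)\ge H(T'\qv)$.

Now let $X_1\sim\pv$, and let $X_2$ be uniform and independent of $X_1$. By condition 4, $Y_1$ is uniform, so $H(Y_2)=\tau$. By condition 2, the distribution of $Y_1$ given $X_2=x_2$ is $GT_0\pv$ for some $G\in\mathcal{G}$. Condition 3 and (\ref{inv}) now give
\begin{align}
\big(I(X_1;Y_1|X_2),\ I(X_2;Y_2)\big)=\rv(T_0\pv). \label{pair}
\end{align}

To achieve this pair, we use the random coding theorem \cite[Section 7.7]{CT}: if a codebook of rate $R<I(X;Y)$ for a discrete memoryless channel $X\to Y$ has i.i.d.\ letters distributed as $X$, then there is a decoder whose error probability, averaged over messages and codebooks, tends to zero.

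Draw two independent codebooks in this way, from the distributions of $X_1$ and $X_2$, with each rate either zero or strictly below its value in (\ref{pair}). Each transmitted codeword is an i.i.d.\ sequence, independent of the other user's message and codebook. The theorem therefore applies to both of the channels
\begin{align}
X_2\to Y_2\qquad\text{and}\qquad X_1\to(X_2,Y_1),
\end{align}
the second of which has mutual information $I(X_1;Y_1|X_2)$. Receiver 2 runs the decoder for the first channel. Receiver 1 passes $Y_1^n$ through $T'$ and runs the same decoder, which recovers $X_2^n$ just as reliably. It then runs the decoder for the second channel. By the union bound the total error probability tends to zero, and some fixed choice of the codebooks and of receiver 1's randomness does as well as the average. Hence $\rv(T_0\pv)\in\mathcal{C}$.

\section{The Capacity Region}\label{cap}
We have shown that $\mathcal{R}\subseteq\mathcal{C}\subseteq\mathcal{R}$ under conditions 1--4, and that $\mathcal{C}\subseteq\mathcal{C}_{\mathrm{coop}}\subseteq\mathcal{R}$ under conditions 1--5. This proves Theorem \ref{main}. We now assume conditions 1--5 and read off the two formulas of \cite{LU}.

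The values of $H(T_0\pv)$ fill the interval $[\eta,\log|\mathcal{Y}_1|]$. The minimum is $\eta$ by concavity and condition 3, and the maximum is $\log|\mathcal{Y}_1|$ because $\uv\in\mathcal{Q}$ by conditions 4 and 5. On this interval, let
\begin{align}
F(c)=\min\{H(T'T_0\pv):H(T_0\pv)=c\}.
\end{align}
By the definition of the lower convex envelope $\env F$, the highest point of $\co\rv(\mathcal{Q})$ with first coordinate $c-\eta$ has second coordinate $\tau-\env F(c)$. Hence
\begin{align}
\mathcal{R}=\bigcup_{\eta\le c\le\log|\mathcal{Y}_1|}\big\{(R_1,R_2):\ &R_1\le c-\eta, \nonumber\\[-2ex]
&R_2\le\tau-\env F(c)\big\}, \label{formF}
\end{align}
which is the first formula.

The second formula has $T(c)$ in place of $\tau-\env F(c)$, where $T(c)$ is the maximum of $I(U;Y_2)$ over Markov chains $U\to(X_1,X_2)\to Y_1\to Y_2$ with $U$ finite and $H(Y_1|U)=c$. The two functions are equal. For any such chain, the distribution $\qv_U$ of $Y_1$ given $U$ lies in $\mathcal{Q}$ by condition 5, and
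\begin{align}
\big(H(Y_1|U)-\eta,\ I(U;Y_2)\big)\le\E\,\rv(\qv_U),
\end{align}
with equality in the first coordinate, and in both if $H(Y_2)=\tau$. Conversely, every point of $\co\rv(\mathcal{Q})$ is attained by time sharing among the inputs of Section \ref{ach}, with $U$ consisting of $X_2$ and the time-sharing index.

Finally, \cite{LU} restricts $U$ to $m=\min(|\mathcal{Y}_1|,|\mathcal{Y}_2|,|\mathcal{X}_1||\mathcal{X}_2|)$ letters. This many suffice for each point $\rv(T_0\pv)$. Take $U=X_2$. The vectors $T'T_{x_2}\pv$ average to $T'\uv$ and lie in an affine space of dimension less than $m$. By Carath\'eodory's theorem, $X_2$ can be redistributed on at most $m$ letters without changing the distribution of $Y_2$, and by (\ref{inv}) the conditional entropies do not change either. So $\mathcal{R}$ is also the convex hull of the rectangles
\begin{align}
R_1\le I(X_1,X_2;Y_1|U),\qquad R_2\le I(U;Y_2)
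\end{align}
with $|\mathcal{U}|\le m$. If the restriction is placed inside the definition of $T(c)$, as it is in \cite{LU}, the resulting function lies between $\tau-F$ and $\tau-\env F$, so its upper concave envelope is $\tau-\env F$. Example 2 shows that this envelope must then be taken, a small correction to the second formula as printed in \cite{LU}.

\section{Examples}
Neither example is needed for the proof. In both, $\oplus$ is addition modulo 3.

\subsection{Example 1}
Let $\mathcal{X}_1=\{0,1\}$, $\mathcal{X}_2=\{0,1,2\}$ and $Y_1=Y_2=X_1\oplus X_2$. Conditions 1--4 hold, and $\rv(T_0\pv)=(H(\pv),\log3-H(\pv))$. By Theorem \ref{main}, $\mathcal{C}$ is given by $R_1\le1$ and $R_1+R_2\le\log3$. Cooperating encoders achieve $(\log3,0)$. Thus condition 5 cannot be dropped from the statement on cooperation.

\subsection{Example 2}
Let all alphabets be $\{0,1,2\}$, with $Y_1=X_1\oplus X_2$ and $Y_2=Y_1\oplus V$, where $V$ is uniform on $\{1,2\}$. This is one of Benzel's channels, and its degrading channel is of the Hamming type studied in \cite{Wits}. Conditions 1--5 hold, with $\eta=0$, $\tau=\log3$ and $m=3$. Time sharing between $(0,\log3-1)$ and $(\log3,0)$ achieves
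\begin{align}
(c,\ \log3-1-\kappa c),\qquad \kappa=1-1/\log3<0.4. \label{ts}
\end{align}
We show that, for small $c>0$, no $U$ with at most three letters reaches this pair. We have
\begin{align}
H(T'\qv)=1+\frac12\sum_y(1-q_y)\log\frac1{1-q_y}\ge1,
\end{align}
with equality only at point masses. If the largest entry of $\qv$ is $1-\epsilon$, the sum is at least $\epsilon\log(1/\epsilon)$, while $H(\qv)=(1+o(1))\,\epsilon\log(1/\epsilon)$ as $\epsilon\to0$. Hence $H(T'\qv)\ge1+0.4H(\qv)$ near point masses.

Now $I(U;Y_2)\le\log3-1$, with equality only if $Y_1$ is uniform and a function of $U$. For a three-letter $U$, this forces all three conditional distributions of $Y_1$ to be point masses. By compactness, if $I(U;Y_2)$ is close to $\log3-1$, all three are close to point masses, and then
\begin{align}
I(U;Y_2)\le\log3-1-0.4\,H(Y_1|U).
\end{align}
For small $c>0$, we therefore cannot have both $H(Y_1|U)\ge c$ and $I(U;Y_2)\ge\log3-1-\kappa c$, so (\ref{ts}) is missed.

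\section{Conclusion}
The capacity theorem of Liu and Ulukus follows from one observation. Given message 2 and the past outputs at receiver 1, the distribution $\qv$ of the next output lies in $\mathcal{Q}$, and each such $\qv$ defines an achievable pair $\rv(\qv)$. For separate encoders this follows from conditions 1--4, and condition 5 extends it to cooperating encoders.

\begin{thebibliography}{99}

\bibitem{Shannon} C. E. Shannon, ``Two-way communication channels,'' in \emph{Proc. 4th Berkeley Symp. Math. Statist. Probab.}, vol. 1, 1961, pp. 611--644.

\bibitem{CostaElGamal} M. H. M. Costa and A. El Gamal, ``The capacity region of the discrete memoryless interference channel with strong interference,'' \emph{IEEE Trans. Inf. Theory}, vol. 33, no. 5, pp. 710--711, 1987.

\bibitem{ElGamalCosta} A. El Gamal and M. H. M. Costa, ``The capacity region of a class of deterministic interference channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 28, no. 2, pp. 343--346, 1982.

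\bibitem{Benzel} R. Benzel, ``The capacity region of a class of discrete additive degraded interference channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 25, no. 2, pp. 228--231, 1979.

\bibitem{LU} N. Liu and S. Ulukus, ``The capacity region of a class of discrete degraded interference channels,'' arXiv:cs/0610037, 2006.

\bibitem{Gallager} R. G. Gallager, ``Capacity and coding for degraded broadcast channels,'' \emph{Probl. Peredachi Inf.}, vol. 10, no. 3, pp. 3--14, 1974.

\bibitem{Sato} H. Sato, ``Two-user communication channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 23, no. 3, pp. 295--304, 1977.

\bibitem{XCW} B. Xie, T. Courtade, and R. D. Wesel, ``Optimal encoding schemes for several classes of discrete degraded broadcast channels,'' arXiv:0811.4162, 2008.

\bibitem{WW} H. S. Witsenhausen and A. D. Wyner, ``A conditional entropy bound for a pair of discrete random variables,'' \emph{IEEE Trans. Inf. Theory}, vol. 21, no. 5, pp. 493--501, 1975.

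\bibitem{LG} N. Liu and A. Goldsmith, ``Capacity regions and bounds for a class of Z-interference channels,'' arXiv:0808.0876, 2008.

\bibitem{WZ} A. D. Wyner and J. Ziv, ``A theorem on the entropy of certain binary sequences and applications: Part I,'' \emph{IEEE Trans. Inf. Theory}, vol. 19, no. 6, pp. 769--772, 1973.

\bibitem{Wits} H. S. Witsenhausen, ``Entropy inequalities for discrete channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 20, no. 5, pp. 610--616, 1974.

\bibitem{CT} T. M. Cover and J. A. Thomas, \emph{Elements of Information Theory}, 2nd ed. Wiley, 2006.

\end{thebibliography}

\end{document}
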